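\documentclass[12pt]{article}
\usepackage{amsmath}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\Tr{\mathop{\rm Tr}}
\begin{document}

\begin{center}
{\LARGE\bf Optimal bounds on the effect of see-saw type mixing on
$\nu_\mu\to\nu_\tau$ oscillations}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The mixing of light neutrinos with heavy Majorana particles adds terms to the
oscillation probabilities. We bound these terms for every light spectrum,
energy, baseline and matter profile, to all orders in the mixing. The square
roots of the probabilities differ from those of a unitary three-neutrino theory
by at most $\delta[1+\Phi(1+3\delta/2)]$. Here $\delta\le(N_\nu-2)^{-1/4}-1$ is
limited by the LEP number of neutrinos and $\Phi$ is proportional to the column
density. The bound is attained in $\nu_\mu\to\nu_\tau$ transitions, exactly in
vacuum and to leading order in $\delta$ in matter. We also find the smallest
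exposure with which $\tau$ appearance in uniform matter can detect a
non-orthogonality $\Omega_{\tau\mu}$ of unknown phase. For a test without false
signals that fails with probability $\beta$, it is
$\ln(1/\beta)/[(1+\Phi^2)|\Omega_{\tau\mu}|^2]$ events at leading order. To match
the present precision limit, such an experiment needs more than $10^7$ events
at any baseline up to 1300~km.
\end{abstract}

Neutrino masses are now established, but their origin is unknown. If they come
from the see-saw mechanism, the light neutrinos mix with heavy Majorana
particles and the $3\times3$ lepton mixing matrix is not unitary
\cite{LL,MUV}. Tests of its unitarity are planned with accelerator beams
\cite{PRISM} and are being made with atmospheric neutrinos \cite{DeepCore}.

Bilenky and Giunti \cite{BG} calculated the $\nu_\mu\to\nu_\tau$ probability in
this scheme, in vacuum and with one relevant squared mass difference. They
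found a constant term and an interference term, both governed by a parameter
$\Omega_{\tau\mu}$. They showed that the bound
$|\Omega_{\tau\mu}|\le3\times10^{-2}$ allowed these terms to compete with the
usual one. A global fit to precision data now gives
$|\Omega_{\tau\mu}|<3.6\times10^{-4}$ \cite{Fit}. The probabilities have been
extended to three flavours and to matter \cite{MUV,CP,Fong,NSI,Misc}, and the
reach of particular facilities has been simulated \cite{PRISM,CP,NSI,NF}. The
Fisher information of the oscillating state has been evaluated at chosen
parameter values, for standard oscillations and for non-standard interactions
\cite{QFI}.

These results concern given experiments or given parameters. Here we ask how
large the additional terms can be in \emph{any} experiment, and how many events
\emph{any} experiment needs to see them. The answers are the inequalities
(\ref{main}), (\ref{Nall}) and (\ref{Ntau}), together with the cases in which
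they are attained. As far as we know they are new. The precision limits on the
mixing serve only as numerical input, and we do not improve them.

Let the fields in the weak currents be
\begin{equation}
\nu_{\ell L}=\sum_a U_{\ell a}\,\nu_{aL}\;,\qquad
\Omega_{\ell'\ell}=\sum_{a\ge4}U_{\ell'a}U^*_{\ell a}\;,
\end{equation}
where $a=1,2,3$ labels the light neutrinos and the other particles are heavier
than the $Z$. As in Ref.~\cite{BG} and in the general see-saw of
Ref.~\cite{Fit}, $\Omega$ is an arbitrary non-negative matrix with eigenvalues
below one. We work at tree level and neglect absorption. The light block of $U$
has the polar decomposition \cite{CP}
\begin{equation}
S\,U_0\;,\qquad S=G^{1/2}\;,\qquad G=1-\Omega\;,
\end{equation}
with $U_0$ unitary. Singular values are a known measure of non-unitarity
\cite{SV}. We need only the ratio of the largest and smallest eigenvalues
$s_\pm$ of $S$:
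\begin{equation}
\delta=\frac{s_+}{s_-}-1\;.
\end{equation}

Define the matter potentials with the constant $G_\mu$ measured in muon decay,
$V_e=\sqrt2\,G_\mu n_e$ and $V_n=G_\mu n_n/\sqrt2$, where $n_e(x)$ and $n_n(x)$
are the electron and neutron densities. The Fermi constant of the Lagrangian is
$G_\mu(G_{ee}G_{\mu\mu})^{-1/2}$ \cite{Misc,AD}. After a rotation by $U_0$, the
Hamiltonian of the light neutrinos \cite{MUV,Misc} is
\begin{equation}
H=K+T\,(V_e\Pi-V_n)\,T\;,\qquad
T=\frac{S}{(G_{ee}G_{\mu\mu})^{1/4}}\;.
\label{H}
\end{equation}
Here $K=U_0\,{\rm diag}(m_i^2)\,U_0^\dagger/2E$, the $\ket\ell$ are the three
unit column vectors, and $\Pi=\ket e\bra e$. Let $W$ be the unitary evolution
matrix of $H$ over the baseline $L$. We normalize the rates to the unoscillated
rate of the beam flavour, as is done with a near detector. The measured
probability is then \cite{Misc}
\begin{equation}
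P_{\ell\to\ell'}=\frac{|\bra{\ell'}SWS\ket\ell|^2}{G_{\ell\ell}^2}\;.
\label{P}
\end{equation}
We compare it with the probability $P^0_{\ell\to\ell'}=|\bra{\ell'}W_0\ket\ell|^2$
of the unitary theory with the same masses and the mixing matrix $U_0$, whose
Hamiltonian is
\begin{equation}
H_0=K+V_e\Pi-V_n\;.
\end{equation}
For antineutrinos the matrices are conjugated and the potentials change sign,
which affects none of the estimates below.

The heavy particles act through the factors $S$ in Eq.~(\ref{P}) and through
$H-H_0$. Consider first the factors $S$. Put
\[
r=\|S\ket\ell\|=G_{\ell\ell}^{1/2}\ge s_-\;,\qquad
u=S\ket\ell/r\;,\qquad c=(s_++s_-)/2\;.
\]
The vector of amplitudes is $a=SWS\ket\ell/r^2=SWu/r$, and
\begin{equation}
r\,(a-W\ket\ell)=(S-c)\,Wu+W\,(cu-r\ket\ell)\;.
\end{equation}
Since $u$ and $\ket\ell$ are unit vectors and $c$, $r$ are real,
\[
\|cu-r\ket\ell\|=\|c\ket\ell-ru\|=\|(c-S)\ket\ell\|\;.
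\]
Each of the two terms therefore has norm at most $(s_+-s_-)/2$. For every
unitary $W$ we obtain
\begin{equation}
\|a-W\ket\ell\|\le\delta\;.
\label{step1}
\end{equation}

Now consider the propagation. For a Hermitian matrix $X$ let $h(X)$ be half the
difference of its extreme eigenvalues. This is the minimum of $\|X-c\|$ over
real $c$. Hence $h$ obeys the triangle inequality, and
$\|[X,Y]\|\le2h(X)\|Y\|$ for any $Y$. With $J=2\Pi-1$ and $B=T^2$,
\begin{equation}
H-H_0=\frac{V_e}{2}\,(TJT-J)+\Big(\frac{V_e}{2}-V_n\Big)(B-1)\;.
\label{dH}
\end{equation}
Equation (\ref{H}) gives $B_{ee}B_{\mu\mu}=1$. The extreme eigenvalues of $T$
thus satisfy $t_-\le1$ and $t_+=(1+\delta)t_-$, so that
\begin{equation}
h(T)\le\frac\delta2\;,\qquad h(B)\le\delta+\frac{\delta^2}{2}\;.
\end{equation}
We use the identity $TJT=\frac12\{J,B\}-\frac12[T,[T,J]]$, in which the
anticommutator is block diagonal. If $B'$ is the $\mu\tau$ block of $B$, it gives
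\begin{equation}
TJT-J=1-\begin{pmatrix}B_{\mu\mu}&0\\0&B'\end{pmatrix}
+\epsilon\,\Pi-\frac12[T,[T,J]]\;,
\label{split}
\end{equation}
where
\[
\epsilon=B_{ee}+B_{\mu\mu}-2
=\big(B_{ee}^{1/2}-B_{\mu\mu}^{1/2}\big)^2\le(t_+-t_-)^2\le\delta^2\;.
\]
The first-order part of Eq.~(\ref{split}) is the known form of the potential in
isoscalar matter \cite{NSI,Misc}. The eigenvalues of the block matrix lie
between the extreme eigenvalues of $B$. Each of the last two terms has
$h\le\delta^2/2$. Hence $h(TJT-J)\le\delta+3\delta^2/2$, and Eq.~(\ref{dH}) gives
\begin{equation}
h(H-H_0)\le\max(V_n,\,V_e-V_n)\,\Big(\delta+\frac32\delta^2\Big)\;.
\label{hH}
\end{equation}

Subtract from $H$, at each point, the midpoint of the spectrum of $H-H_0$. This
changes $W$ only by a phase. Integrating
$d(W_0^\dagger W)/dx=-iW_0^\dagger(H-H_0)W$, we then have
$\|W-W_0\|\le\int h(H-H_0)\,dx$. Combining this with Eqs.~(\ref{step1}) and
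(\ref{hH}), we arrive at our first result:
\begin{equation}
\boxed{\;
\Big[\sum_{\ell'=e,\mu,\tau}
\Big(\sqrt{P_{\ell\to\ell'}}-\sqrt{P^0_{\ell\to\ell'}}\Big)^2\Big]^{1/2}
\le D\equiv\delta\Big[1+\Phi\Big(1+\frac32\delta\Big)\Big]\;}
\label{main}
\end{equation}
where
\begin{equation}
\Phi=\int_0^L\max(V_n,\,V_e-V_n)\,dx\;.
\end{equation}
No expansion has been made. The same matrix $U_0$ serves for all beams,
energies, baselines and profiles. From now on we take $n_n\ge n_e$, as holds to
good accuracy in the rock and core of the Earth. Then $\Phi=\int V_n\,dx$.

Let us show that Eq.~(\ref{main}) is optimal, even if $U_0$ is replaced by any
other unitary matrix. Take $m_1=m_2$, and let the third column of $U_0$ be
$(0,1,1)/\sqrt2$. In vacuum choose $\Omega={\rm diag}(0,\omega,0)$ and
$\Delta m^2_{31}L/2E=\pi$. Then $\sqrt{P_{\mu\to\tau}}=1/s_-=1+\delta$, whereas a
unitary theory cannot exceed one. Thus $D=\delta$ is attained exactly.

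For matter we introduce the family
\begin{equation}
\Omega=w\,(1+\sigma_\chi)\;,\qquad
\sigma_\chi=e^{i\chi}F+e^{-i\chi}F^\dagger\;,\qquad F=\ket\tau\bra\mu\;.
\label{family}
\end{equation}
It has $|\Omega_{\tau\mu}|=w$ and $\delta=(1-2w)^{-1/2}-1=w+O(w^2)$. With
$k=w/(1-w)$, Eqs.~(\ref{H}) and (\ref{P}) become, for any $K$,
\begin{equation}
T^2=1-k\sigma_\chi\;,\qquad H=H_0+kV_n\sigma_\chi\;,\qquad
P_{\mu\to\tau}=|\bra\tau TWT\ket\mu|^2\;.
\label{exact}
\end{equation}
Keep the masses and $U_0$ of the vacuum example, choose
$\Delta m^2_{31}L/2E=2\pi$, and concentrate the matter in a thin layer at $L/2$.
In the $\mu\tau$ sector each half of the path acts as $\sigma_0$, up to a phase.
In the limit of zero thickness, again up to a phase,
\[
W=\sigma_0\,e^{-ik\Phi\sigma_\chi}\sigma_0=e^{-ik\Phi\sigma_{-\chi}}\;.
\]
For $\chi=\pi/4$ the matrices $\sigma_\chi$ and $\sigma_{-\chi}$ anticommute, so
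\[
TWT=(1-k\sigma_\chi)\cos k\Phi-i\sqrt{1-k^2}\,\sigma_{-\chi}\sin k\Phi\;.
\]
The $\tau\mu$ elements of the two terms have the same phase, and therefore
\begin{equation}
P_{\mu\to\tau}=\sin^2(\arcsin k+k\Phi)\;.
\label{layer}
\end{equation}
On the other hand $P^0_{\mu\to\tau}=0$. If the layer consists of neutrons, the
probability vanishes in every unitary theory with these masses, because the
whole evolution is a phase. The ratio of $\sqrt{P_{\mu\to\tau}}$ to $D$ tends to
one as $w\to0$. The factor $1+\Phi$ therefore cannot be lowered.

A realistic profile comes close to this. For $E\to\infty$ we may drop $K$, and
every unitary theory gives $P^0_{\mu\to\tau}=0$. For any profile,
Eq.~(\ref{exact}) gives
\begin{equation}
P_{\mu\to\tau}=\sin^2k\Phi+k^2\cos^2k\Phi\simeq(1+\Phi^2)\,w^2\;.
\label{high}
\end{equation}
At leading order the amplitude is within a factor $\sqrt2$ of $D$, and within
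$9\%$ for $\Phi=11$.

The two factors $(1+\Phi)^2$ and $1+\Phi^2$ differ by the interference between
the non-orthogonality and the matter effect. We now show that in uniform matter
nothing can be gained from this interference when the phase $\chi$ is unknown.
This holds for arbitrary three-neutrino masses and mixing.

Regard $A(k)=TWT$ in Eq.~(\ref{exact}) as a function of $k$, with $A(0)=W_0$.
Its first derivative is $A'(0)={\cal M}(\sigma_\chi)$, where $\cal M$ is the
linear map
\begin{equation}
{\cal M}(X)=-\frac12\{X,e^{-iH_0L}\}
-iV_n\int_0^Le^{-iH_0(L-x)}\,X\,e^{-iH_0x}\,dx\;.
\end{equation}
In the eigenbasis of $H_0$, with eigenvalues $E_a$, it multiplies each element
$X_{ab}$ by
\begin{equation}
-e^{-i(E_a+E_b)L/2}\Big(\cos y+i\Phi\,\frac{\sin y}{y}\Big)\;,\qquad
y=\frac{(E_a-E_b)L}{2}\;.
\end{equation}
The two terms in the bracket are in quadrature. With the scalar product
$(X,Y)=\Tr X^\dagger Y$, the norm of $\cal M$ is therefore at most
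$\sqrt{1+\Phi^2}$. Now
\[
\bra\tau{\cal M}(\sigma_\chi)\ket\mu
=e^{i\chi}({\cal M}^\dagger F,F)+e^{-i\chi}({\cal M}^\dagger F,F^\dagger)\;,
\]
and $F$, $F^\dagger$ are orthonormal. Denote the average over $\chi$ by a bar.
Bessel's inequality gives
\begin{equation}
\overline{|\bra\tau{\cal M}(\sigma_\chi)\ket\mu|^2}
=|({\cal M}^\dagger F,F)|^2+|({\cal M}^\dagger F,F^\dagger)|^2\le1+\Phi^2\;.
\end{equation}

The higher orders are bounded uniformly. For $0\le k\le0.1$ we have
$\|T\|\le1.05$, $\|T'\|\le0.53$ and $\|T''\|\le0.3$. The Dyson series gives
$\|W'\|\le\Phi$ and $\|W''\|\le\Phi^2$. Hence
\[
\|A''\|\le2\|T\|\|T''\|+2\|T'\|^2+4\|T\|\|T'\|\Phi+\|T\|^2\Phi^2
\le2(1+\Phi)^2\;.
\]
Taylor's formula and the triangle inequality yield our second result:
\begin{equation}
\boxed{\;
\Big[\,\overline{\Big(\sqrt{P_{\mu\to\tau}}-\sqrt{P^0_{\mu\to\tau}}\Big)^2}\,\Big]^{1/2}
\le k\sqrt{1+\Phi^2}+k^2(1+\Phi)^2\;}
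\label{mean}
\end{equation}
By Eq.~(\ref{high}), the leading term is attained.

Both inequalities concern square roots of probabilities, and these are what
limit the sensitivity of a counting experiment. Let $j$ label the components of
the beam by flavour, polarity, energy and trajectory. The counts in the bins
$b$ are independent Poisson variables with means
\begin{equation}
\mu_b=z_b+\sum_{j,\ell'}n_{bj\ell'}\,P_{j\to\ell'}\;.
\end{equation}
Here $z_b$ is the background, and $n_{bj\ell'}\ge0$ contains the flux, cross
section, efficiency and resolution. Define the exposure
$N_j=\max_{\ell'}\sum_bn_{bj\ell'}$. It is the number of events that would be
recorded at unit probability in the most favourable channel used. Let $\mu_b^0$
be the means in the unitary theory. The triangle inequality, applied in each
bin, gives
\begin{equation}
Q\equiv\sum_b\Big(\sqrt{\mu_b}-\sqrt{\mu_b^0}\Big)^2
\le\sum_jN_j\sum_{\ell'}\Big(\sqrt{P_{j\to\ell'}}-\sqrt{P^0_{j\to\ell'}}\Big)^2\;,
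\label{Q}
\end{equation}
where the last sum runs over the channels used.

Suppose that a test reports heavy mixing with probability at most $\alpha$ when
it is absent, and misses it with probability at most $\beta$ when it is present,
with $\alpha+\beta<1$. We use the standard Hellinger argument \cite{LeCam}. For
the two Poisson distributions $p$ and $p^0$, the sum of $\sqrt{pp^0}$ over all
outcomes is $e^{-Q/2}$. Split the outcomes according to the answer of the test
and apply the Schwarz inequality to each part. This gives
$e^{-Q/2}\le\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)}$, that is,
\begin{equation}
Q\ge\lambda\equiv-2\ln\Big[\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)}\Big]\;.
\label{lambda}
\end{equation}
For $\alpha=0$ we have $\lambda=\ln(1/\beta)$, and for $\alpha=\beta=0.05$ we
have $\lambda=1.66$. A test that allows for unknown standard or systematic
parameters must also work at fixed values of them, so it obeys the same
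inequality.

From Eqs.~(\ref{main}), (\ref{Q}) and (\ref{lambda}), every charged-current
oscillation experiment that detects a given see-saw mixing satisfies
\begin{equation}
\sum_jN_j\,D_j^2\ge\lambda\;.
\label{Nall}
\end{equation}
Next consider a $\nu_\mu\to\nu_\tau$ experiment in which each component travels
in uniform matter. Suppose that it detects $|\Omega_{\tau\mu}|=w$ whatever the
phase. Then Eq.~(\ref{lambda}) holds for every member of the family
(\ref{family}), and so also on average over $\chi$. Equation (\ref{mean}) gives,
for $k\le0.1$,
\begin{equation}
k^2\sum_jN_j\Big[\sqrt{1+\Phi_j^2}+k(1+\Phi_j)^2\Big]^2\ge\lambda\;.
\label{Ntau}
\end{equation}

For $\alpha=0$ the bound (\ref{Ntau}) is attained at leading order. Take a
detector without background in the limit $E\to\infty$, and report a signal if
one $\tau$ is seen. Unitary theories give no events. For a general $\Omega$, the
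first-order $\tau\mu$ element of $H-H_0$ is $V_n\Omega_{\tau\mu}$, and the
factors $S$ contribute $-\Omega_{\tau\mu}$ to the amplitude. Thus, at fixed
$\Phi$,
\[
\sqrt{P_{\mu\to\tau}}=|\Omega_{\tau\mu}|\sqrt{1+\Phi^2}+O(\|\Omega\|^2)\;,
\]
and the signal is missed with probability $\exp(-NP_{\mu\to\tau})$. Fix any
constant $C\ge2$. The smallest exposure that detects all models with
$|\Omega_{\tau\mu}|=w$ and $\|\Omega\|\le Cw$ is therefore
\begin{equation}
\boxed{\;N_{\min}=\frac{\ln(1/\beta)}{(1+\Phi^2)\,w^2}\,\big[1+O(w)\big]\;}
\label{Nmin}
\end{equation}
For $\Phi=0$ the restriction on $\|\Omega\|$ is unnecessary, since at zero
distance $P_{\mu\to\tau}=|\Omega_{\tau\mu}|^2/G_{\mu\mu}^2\ge w^2$.

We add several remarks on these results.

\begin{enumerate}

\item
The invisible width of the $Z$ alone bounds the effect in all channels. The LEP
number of neutrinos is $N_\nu=\Tr(1-\Omega)^2$ \cite{BG}. Since $s_+\le1$, we
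have $N_\nu\le2+s_-^4$ and
\begin{equation}
\delta\le(N_\nu-2)^{-1/4}-1\;,
\label{LEP}
\end{equation}
with equality when $\Omega$ has rank one. The vacuum example above has rank
one. So does the thin-layer example if we set $\Omega_{ee}=0$, which changes
Eq.~(\ref{layer}) only at relative order $w$. The combination of
Eqs.~(\ref{main}) and (\ref{LEP}) is thus optimal as well.

From $N_\nu=2.9963\pm0.0074$ \cite{JJ} we find $\delta<4.7\times10^{-3}$ at
$2\sigma$. The fit of Ref.~\cite{Fit} gives $\Tr\eta<2.1\times10^{-3}$ at $95\%$
C.L., where $\eta=1-S$. Since $\delta\le\Tr\eta/(1-\Tr\eta)$, this implies
$\delta<2.1\times10^{-3}$ to the stated accuracy.

\item
For $\nu_\mu\to\nu_\tau$, as for every other channel, Eq.~(\ref{main}) gives
\begin{equation}
|P-P^0|\le2D\sqrt{P^0}+D^2\;.
\end{equation}
The additional terms can equal the usual one in size only where
$P^0\le(1+\sqrt2)^2D^2$. This extends the comparison made in Ref.~\cite{BG} to
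three flavours and arbitrary matter. The change in the difference
$P-\bar P$ between neutrinos and antineutrinos is at most
$2D(\sqrt{P^0}+\sqrt{\bar P^0})+2D^2$. At very short baselines only
$\Omega_{\tau\mu}$ matters, and its own limit is then the stronger one.

\item
The interference term is linear in $\Omega_{\tau\mu}$, and it has been proposed
as a more sensitive probe than the quadratic constant term \cite{BG,CP}.
Equations (\ref{Ntau}) and (\ref{Nmin}) show how much can be gained. For
$\alpha=0$, no choice of energies or analysis does better at leading order than
counting $\tau$ events without background. For $\alpha=\beta=0.05$, the saving
in exposure is at most a factor $\ln20/1.66=1.8$. The interference can still be
useful against backgrounds, but it cannot pass this limit.

\item
Numerically, $\Phi=1.93\times10^{-9}\,X_n$, where $X_n$ is the neutron column
density in g/cm$^2$. For $\alpha=\beta=0.05$ we obtain the following
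approximate values.
\begin{center}
\begin{tabular}{lccccc}
\hline
Path & $\Phi$ & $D$ & $N_1$ & $N_2$ & $N_3$\\
\hline
Vacuum & 0 & $2.1\times10^{-3}$ & $3.7\times10^5$ & $1.2\times10^7$ & $1.2\times10^7$\\
1300 km, crust & 0.36 & $2.9\times10^{-3}$ & $2.0\times10^5$ & $6.9\times10^6$ & $1.1\times10^7$\\
Earth diameter & 11 & $2.5\times10^{-2}$ & $2.6\times10^3$ & $8.9\times10^4$ & ---\\
\hline
\end{tabular}
\end{center}
The column $D$ is for $\delta=2.1\times10^{-3}$. With an exposure below $N_1$,
no see-saw mixing allowed by the precision data can be detected in
charged-current oscillations along that path. An exposure of at least $N_2$ is
needed for oscillations on their own to match the limit
$|\Omega_{\tau\mu}|<3.6\times10^{-4}$, even if all channels are used; this
follows from Eq.~(\ref{Nall}) applied to the family (\ref{family}). The last
column is the corresponding bound (\ref{Ntau}) for $\tau$ appearance in uniform
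matter. These exposures are necessary, and a real experiment will need more.

\item
Neutral-current events are easily included. Their rate, normalized to its value
at the source, is $\|GWu\|^2/\|Gu\|^2$. Its square root differs from one by at
most $2\delta+\delta^2$. A sample of $N_{\rm NC}$ such events therefore adds
$N_{\rm NC}(2\delta+\delta^2)^2$ to the left side of Eq.~(\ref{Nall}). Absolute
measurements of unoscillated rates are precision tests of the weak interaction
rather than of oscillations, and our bounds do not cover them.

\item
The configurations that attain the bounds are idealized. Equation (\ref{Nmin})
is proved for $\tau$ appearance in uniform matter. For other profiles, or when
all channels are combined, we know only that the factor replacing $1+\Phi^2$
lies between $1+\Phi^2$ and $(1+\Phi)^2$. These differ by at most a factor of
two, and by $18\%$ along the diameter of the Earth.

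\end{enumerate}

In conclusion, the effect of heavy Majorana particles on all charged-current
oscillation probabilities is limited by the two numbers $\delta$ and $\Phi$, and
the $\nu_\mu\to\nu_\tau$ channel attains the limit. The same inequalities fix
the smallest exposure with which $\Omega_{\tau\mu}$ can be seen in this channel
in uniform matter. At baselines up to 1300~km, more than $10^7$ events are needed
for it to compete with the precision data. On the Earth, only paths through the
deep interior can lower this requirement substantially, and by at most about two
orders of magnitude.

\end{document}
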